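# Regret Minimization in Contract Design with Unknown Risk Attitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

In the classical theory of moral hazard, the agent is risk averse. Existing regret bounds for general bounded contracts assume risk-neutral agents, and the known guarantee under risk aversion restricts both the contracts and the outcome distributions. We determine the minimax regret without these restrictions. A principal posts contracts over $m\ge3$ outcomes for $T$ rounds and observes only the outcomes. She knows neither the agents' actions nor their utility for money. If risk aversion is bounded and the agents' marginal utilities agree up to a relative error $\eta$, the minimax regret is $\widetilde\Theta(T^{m/(m+1)}+\eta T)$, for both adversarial and stochastic types. An unknown common risk attitude therefore leaves the risk-neutral exponent unchanged, while any fixed amount of disagreement makes the worst-case regret linear. For stochastic types, we attain this rate with an efficient algorithm that also allows kinked utilities. Its regret grows with the square root of a risk-aversion parameter, and no smaller power works for all $m$.

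## 1 Introduction

A principal who cannot observe effort must tie payments to noisy outcomes, and this exposes the agent to risk. The resulting conflict between incentives and insurance is central to the models of Holmström [16] and Grossman and Hart [13]. It also arises on labor platforms, where a worker may value an uncertain bonus well below its expectation, by an amount the platform does not know.

Work on learning contracts has mostly set this conflict aside. The exception closest to this paper is due to Cohen, Deligkas and Koren [10]. They allow bounded risk aversion, but assume that the outcome distributions are ordered by stochastic dominance, and they compete only with monotone-smooth contracts. Zhu et al. [24] removed both restrictions for risk-neutral agents. Ai, Simchi-Levi and Zhong [3] recently showed that the optimal regret exponent in that model is $m/(m+1)$.

These results leave open whether general bounded contracts can be learned against risk-averse agents, and at what rate. The obstacle is that the principal's utility is discontinuous in the contract. Risk-neutral analyses handle this by moving payments toward the rewards, which can only shift the agent's choice in the principal's favor. Under risk aversion, the direction with this property depends on the agent's utility for money. It is unknown, and it may differ between agents.

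### 1.1 Our Results and Techniques

**Main Results.** For $m\ge3$ and bounded risk aversion, the minimax regret is
$$\widetilde\Theta\big(T^{m/(m+1)}+\eta T\big),$$
where $\eta$ measures the disagreement between the agents' marginal utilities (Section 3). The upper bound holds for adversarial types, and the lower bound for i.i.d. types. For $m=2$ the term $\eta T$ disappears. For i.i.d. types, we give an algorithm that attains the same rate with $O(m+\log T)$ operations per round (Section 4).

**Key Features of Our Bounds.** The benchmark is the best contract in $[0,1]^m$. Nothing is assumed about the number of actions or their outcome distributions, and the utility belongs to a nonparametric class. The upper bound matches the exponent of [3] while allowing both unknown utilities and adversarial arrivals. The linear lower bound needs only three types, with known utilities that can be arbitrarily close to linear.

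**Techniques.** Our discretization draws on that of Poiani, Bernasconi and Celli [21] for risk-neutral agents with two known actions. They replace a contract by the cheapest one giving the same incentives. They then discretize non-uniformly, so that a bounded monotone function changes little between grid points. Our proofs have three components.

- We discretize on the scale of the agent's utility. The logarithm of the payment provides one discretization for all concave utilities. A cheaper version of the benchmark contract, robustified as in [11, 21], appears only in the analysis, so the principal never has to estimate the utility.
- The arms of our bandit problem are *schedules*, which prescribe the frequency of each outcome as a decreasing function of its payment. For accuracy $\epsilon$, about $\epsilon^{-(m-1)}$ schedules suffice. A schedule is followed one coordinate at a time, which makes the procedure insensitive to the unknown marginal utilities.
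- For the linear lower bound, the principal wants a risk-averse type to work and a similar risk-neutral type to abstain. The contracts that achieve both form a small set, which can be hidden in one of many places.

### 1.2 Related Work

**Online Contract Design.** Ho, Slivkins and Vaughan [15] initiated this line of work. For risk-neutral i.i.d. agents, Zhu et al. [24] proved regret $\widetilde O(\sqrt m\,T^{1-1/(2m+1)})$. Ai et al. [3] obtained the sharp exponent using the monotonicity of the outcome law implied by revealed preference. We use the same property on an unknown scale. Our Theorem 4 also follows their lower bound in changing the cost of a single action. Better rates are known under additional structure [5, 6, 9, 21].

**Risk-Averse Agents.** Writing a contract in units of utility is due to Grossman and Hart [13], for a known utility. To our knowledge, no regret bound was available for an unknown utility without the restrictions of [10].

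**Tools from Online Learning and Optimization.** Schedules are a form of Minty's parametrization of monotone maps [20]. Our adversarial proof uses minimax duality and an information bound [7, 18, 22], together with inverse-gap weighting [2, 12]. Lemma 3 solves an expected variational inequality in the sense of [23]. Algorithm 1 combines the step sizes of [14] with a regret-balancing index [1]. The lower bounds draw on equal-revenue instances from pricing [17] and hidden-interval instances from bilateral trade [8].

## 2 Preliminaries

There are $m\ge2$ outcomes, with rewards $r\in[0,1]^m$. A contract is a vector $p\in[0,1]^m$. Scalar functions are applied to vectors coordinatewise.

A *type* $\theta$ consists of a concave, strictly increasing utility $u_\theta:[0,1]\to\mathbb R$ and a finite set of actions. Action $a$ has an outcome distribution $F_a$ and a cost $C_a\ge0$, and some action is free. The agent maximizes $F_a^\top u_\theta(p)-C_a$. Ties are resolved in the principal's favor, and then by a fixed order. Let $q_\theta(p)$ be the outcome distribution of the chosen action. The principal's utility is
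$$U(p,\theta)=q_\theta(p)^\top(r-p).$$
Adding the agent's optimality conditions at two contracts gives
$$\big(q_\theta(p)-q_\theta(p')\big)^\top\big(u_\theta(p)-u_\theta(p')\big)\ge0. \tag{1}$$
Our upper bounds use no other property of the agent's choice.

**Risk Attitudes.** There is an unknown concave *reference utility* $u$, normalized so that $u(0)=0$ and $u(1)=1$. For parameters $\kappa,\nu\ge1$, $\eta\in[0,1]$ and $\gamma\ge0$, we consider three conditions.

- **(A1)** For $0\le s'\le s\le1$, we have $u(s)-u(s')\ge(s-s')/\kappa$ and $u(s)\le2s^{1/\nu}$.
- **(A2)** For every arriving type $\theta$ and all $s,s'$,
$$\big|(u_\theta(s)-u_\theta(s'))-(u(s)-u(s'))\big|\le\eta\,|u(s)-u(s')|.$$
- **(A3)** The function $u$ is $C^2$ on $(0,1]$, and its relative risk aversion $-su''(s)/u'(s)$ is at most $\gamma$.

The case $\eta=0$ means that all agents share one unknown utility. Conditions (A1) and (A3) hold for $s^{1-\gamma}$ with $\gamma<1$, taking $\kappa=\nu=1/(1-\gamma)$. They also hold, for suitable parameters, for every concave $C^2$ function on $[0,1]$ with positive derivative. This includes exponential utility, as well as logarithmic and power utilities with positive initial wealth.

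**Online Setting.** In round $t\le T$, the principal posts $p_t$ and observes only $\omega_t\sim q_{\theta_t}(p_t)$. She knows $r$, the horizon $T\ge2$ and the parameters above. With *adversarial types*, the sequence $\theta_1,\dots,\theta_T$ is arbitrary and fixed in advance, and
$$R_T=\sup_{p\in[0,1]^m}\sum_{t=1}^TU(p,\theta_t)-\mathbb E\sum_{t=1}^TU(p_t,\theta_t).$$
With *stochastic types*, the $\theta_t$ are i.i.d. from an unknown distribution. We then write $q(p)$ and $U(p)$ for averages over the type, and set $R_T=T\sup_pU(p)-\mathbb E\sum_tU(p_t)$. Stochastic lower bounds imply adversarial ones, because the expectation of a supremum is at least the supremum of the expectations.

## 3 Adversarial Types: $\widetilde\Theta(T^{m/(m+1)}+\eta T)$ is Tight

### 3.1 The Adversarial Upper Bound

**Theorem 1.** *Under (A1)–(A3), there is a policy for adversarial types with*
$$R_T\le O\Big(m^3\sqrt\kappa\,\big(\nu(1+\gamma)\,T^{m/(m+1)}\log T+\eta T\big)\Big).$$

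We describe the construction here and give the proofs in Appendix A.

#### 3.1.1 The Non-Uniform Discretization

If $u$ were known, we could follow [21] and place grid points at equal increments of $u$. Concavity provides a substitute that does not depend on $u$. For $0<s'\le s\le1$,
$$0\le u(s)-u(s')\le u(s)(1-s'/s)\le\ln s-\ln s'.$$
We therefore write contracts as $p=e^x$. Both $\varphi(x):=u(e^x)$ and $e^x$ are increasing and $1$-Lipschitz for $x\le0$.

Let $\Gamma=\max\{1,\lceil\gamma\rceil\}$, and define
$$L=\lceil\nu\ln(2T^2)\rceil,\quad \ell=8L\Gamma,\quad n=\lfloor T^{1/(m+1)}/\ell\rfloor,\quad\rho=1/n,\quad\epsilon_0=\sqrt\kappa\,(\rho+\eta).$$
We assume $n\ge1$ and $\epsilon_0<1$, since otherwise our upper bounds follow from $R_T\le2T$. By (A1), $\varphi(-L)\le\rho^2$.

Let $\mathcal G$ be the grid on $[-L,0]$ with step $h=\rho^2/\Gamma$. Divide $[-L,0]$ into $L\Gamma$ closed *windows* of length $1/\Gamma$. Their endpoints belong to $\mathcal G$.

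#### 3.1.2 The $(m-1)$-Dimensional Problem

Fix a benchmark contract $p^\star$. In units of utility, we move it in the direction $r-p^\star$ and lower all coordinates until one payment vanishes. Rounding the result to the grid gives a point $\hat x$, which we call the *anchor*.

**Lemma 1 (Anchor).** *Assume (A1). For every $p^\star$ and $\epsilon\in[\epsilon_0,1]$, there are $\alpha\ge\epsilon/\kappa$, an outcome $o$, and $\hat x\in\mathcal G^m$ with $\hat x_o=-L$, for which the following holds. For every type $\theta$ satisfying (A2) and every $x\in[-L,0]^m$,*
$$U(p^\star,\theta)-U(e^x,\theta)\le13\epsilon+\frac1\alpha\Big[\big(q_\theta(e^x)-q_\theta(p^\star)\big)^\top\Delta+2D\Big],$$
*where $\Delta=\varphi(x)-\varphi(\hat x)$ and $D=(x-\hat x)^\top\Delta$.*

Every summand of $D$ is nonnegative, and $\|\Delta\|_2^2\le D$. The lemma suggests trying to reproduce the outcome frequencies of $p^\star$ with payments near the anchor. Guessing both the frequencies and the payments would double the dimension. Instead, for each outcome we guess one decreasing line that passes near the correct pair.

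A *schedule* $\sigma$ consists of a pivot outcome $o$ and, for each $i\ne o$, a window $W_i$ and a number $y_i\in\rho\mathbb Z\cap[0,7]$. Its *domain* is the set of $x$ with $x_o=-L$ and $x_i\in W_i$ for $i\ne o$. Its target frequencies are
$$g_i(x_i)=y_i-6\Gamma(x_i-\min W_i)\in[-6,7].$$
A schedule *fits* $(o,\hat x,Q)$ if its pivot is $o$, its domain contains $\hat x$, and $|g_i(\hat x_i)-Q_i|\le\rho$ for all $i\neq o$. For every anchor and every distribution $Q$, some schedule fits. The number $N$ of schedules is at most $m(\ell n)^{m-1}$, so
$$\rho T\le2\ell\,T^{m/(m+1)},\qquad nN\le m\,T^{m/(m+1)}/\ell. \tag{2}$$

#### 3.1.3 Putting Everything Together

With adversarial types, the fitting schedule changes over time. It is therefore not enough to compete with the best fixed schedule.

By minimax duality, we may assume that the principal has a prior over instances. In each round, she turns every schedule into a lottery over contracts that follows the schedule under her posterior mean. She then samples a schedule, favoring those with high predicted utility. If the benchmark beats all the predictions, the prediction for a fitting schedule must be wrong, and playing that schedule reveals information. By (A3), this information concerns only the anchors and the slopes of $\varphi$ at them. These take $O(m\log^2T)$ bits to describe, which bounds the total regret.

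### 3.2 A Matching Lower Bound

The lower bound $\Omega_m(T^{m/(m+1)})$ already holds for risk-neutral agents [3]. It is also the case $\kappa=1$ of Theorem 4 below. The next result accounts for the other term.

**Theorem 2.** *Let $m\ge3$ and $\eta\in(0,1]$. For every policy there is a stochastic instance with $R_T\ge\eta T/768$. The instance has three types. Two are risk neutral, and the third has utility $s-\eta s^2/2$.*

These instances satisfy (A1)–(A3) with $u(s)=s$. The proof, in Appendix B, does not rely on extreme precision. When $1/\eta$ is an integer, all numbers have $O(\log(T/\eta))$ bits, and all incentives at the hidden contract are strict.

**Corollary 1.** *Fix $m\ge3$, $\kappa$, $\nu$ and $\gamma$. Under (A1)–(A3), the minimax regret is $\widetilde\Theta(T^{m/(m+1)}+\eta T)$, uniformly in $\eta\in[0,1]$, for both adversarial and stochastic types.*

**Remark: two outcomes.** For $m=2$, disagreement is harmless. Let $r_1\ge r_2$, and consider the contracts $(b,0)$ with $b$ on a grid of step $1/K$. Fix a contract $p^\star$ not of this form, and let $w=r-p^\star$.

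If $w_1<w_2$, then $p_1^\star>p_2^\star$, and $b=0$ strictly lowers the gap $u_\theta(p_1)-u_\theta(p_2)$ for every type. Otherwise, the smallest grid point $b>p_1^\star-p_2^\star$ strictly raises this gap, by concavity. In both cases (1) shows that $q_\theta^\top w$ does not decrease, and no payment grows by more than $1/K$. An adversarial bandit algorithm with regret $O(\sqrt{KT})$ [4] then gives $R_T=O(T^{2/3})$.

## 4 An Efficient Algorithm Against Stochastic Types

The policy of Theorem 1 solves an exponentially large zero-sum game. With stochastic types, one schedule fits in all rounds, and the principal can follow it directly from the observed outcomes.

### 4.1 A Payment-Adjustment Strategy

**Theorem 3.** *Under (A1) and (A2), with stochastic types, Algorithm 1 has*
$$R_T\le O\Big(m^2\sqrt\kappa\,\big(\nu\,T^{m/(m+1)}\log T+\eta T\big)\Big).$$

> **Algorithm 1.** Use the schedules of Section 3.1 with $\Gamma=1$, and let $B=27m\sqrt\kappa\,n(1+\ln T)$. Each schedule starts with an arbitrary point $x^\sigma$ in its domain and with $k_\sigma=S_\sigma=0$. In every round:
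>
> 1. Choose $\sigma$ maximizing the index $(S_\sigma+B)/k_\sigma$, which is $+\infty$ if $k_\sigma=0$.
> 2. Post $p=\exp(x^\sigma)$ and observe $\omega$.
> 3. Increase $k_\sigma$ by $1$ and $S_\sigma$ by $r_\omega-p_\omega$.
> 4. For each $i\ne o$, replace $x_i^\sigma$ by the projection onto $W_i$ of $x_i^\sigma-\big(\mathbf 1\{\omega=i\}-g_i(x_i^\sigma)\big)/k_\sigma$.

The algorithm does not use $\eta$ and does not require (A3). If schedules are created when first needed and kept in a heap, it uses $O(m+\log T)$ operations per round.

**Proof Sketch.** Step 4 lowers the payment of an outcome that occurs more often than the schedule prescribes. In units of utility this is a mirror-descent step, whatever $u$ is, so $u$ is needed only to define the potential function. For the fitting schedule, the brackets in Lemma 1 sum to $O(m\rho^2k+m\log T)$ over $k$ plays. Its index therefore stays nearly as large as the optimal utility. Any other schedule stops being chosen once its rewards fall behind by $B$. Appendix C gives the details.

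### 4.2 A Polynomial Dependence on $\kappa$ is Unavoidable

**Theorem 4.** *Let $m\ge2$ and $\kappa\ge1$. For every policy there is an instance with a single type, whose utility is known and satisfies (A1) with $\nu=1$, such that*
$$R_T\ge\Omega\Big(\tfrac1m\min\Big\{T,\ \kappa^{\frac{m-2}{2m+2}}\,T^{\frac m{m+1}}\Big\}\Big).$$

The exponent of $\kappa$ tends to $1/2$ as $m$ grows. Hence no smaller power can replace $\sqrt\kappa$ in Theorem 3 for all $m$. Moreover, for $m\ge3$, some bound on risk aversion is necessary for sublinear minimax regret, even against a single agent. The proof is in Appendix D.

## 5 Future Work

Three gaps remain. The bounds in Corollary 1 differ by a factor of $\log T$. For fixed $m\ge3$, we locate the exponent of $\kappa$ only between $\frac{m-2}{2m+2}$ and $\frac12$. Finally, we do not know whether the adversarial rate can be attained efficiently, or without (A3).

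## A Proof of Theorem 1

### A.1 The anchor

*Proof of Lemma 1.* Let $w=r-p^\star\in[-1,1]^m$ and $\alpha_0=\epsilon/\kappa$. Since $\sqrt\kappa\rho\le\epsilon\le1$, we have $\rho^2\le\alpha_0\le1/\kappa$. Concavity gives $u(s)\ge s$. Together with (A1), this yields
$$0\le p_i^\star-\alpha_0p_i^\star\le u(p_i^\star)+\alpha_0w_i\le u(p_i^\star)+(1-p_i^\star)/\kappa\le1.$$
Consider
$$v=u(p^\star)+\alpha_0w+\tau(w-2\cdot\mathbf 1).$$
Every coordinate is strictly decreasing in $\tau$. Take the smallest $\tau\ge0$ at which some coordinate $o$ equals zero, and set $\alpha=\alpha_0+\tau$. Then $v\in[0,1]^m$.

Let $\hat x_i$ be the smallest point of $\mathcal G$ with $\varphi(\hat x_i)\ge v_i$. In particular, $\hat x_o=-L$. Because $\varphi(-L)\le\rho^2$ and $h\le\rho^2$,
$$\varphi(\hat x)-u(p^\star)=\alpha w-2\tau\mathbf 1+\xi\quad\text{for some }\xi\in[0,\rho^2]^m. \tag{3}$$
Each coordinate of (3) has absolute value at most $3\alpha+\rho^2$, and each is at most $2\alpha_0-\tau$.

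Write $p=e^x$, $q=q_\theta(p)$ and $q^\star=q_\theta(p^\star)$. Then
$$U(p^\star,\theta)-U(p,\theta)=(q^\star-q)^\top w+q^\top(p-p^\star). \tag{4}$$

*The first term of (4).* By (1), (A2) and $\|q-q^\star\|_1\le2$,
$$(q-q^\star)^\top\big(u(p)-u(p^\star)\big)\ge-2\eta\|u(p)-u(p^\star)\|_\infty\ge-2\eta\big(\|\Delta\|_\infty+3\alpha+\rho^2\big).$$
On the left, $u(p)-u(p^\star)$ is the sum of $\Delta$ and the vector (3). Using $(q-q^\star)^\top\mathbf 1=0$ and $2\eta\|\Delta\|_\infty\le\eta^2+D$, we get
$$\alpha(q^\star-q)^\top w\le(q-q^\star)^\top\Delta+D+\eta^2+4\rho^2+6\eta\alpha. \tag{5}$$

*The second term of (4).* We claim that $p_i-p_i^\star\le3\epsilon+D/\alpha$ for every $i$. It suffices to consider the case $p_i-p_i^\star>3\epsilon$. By (A1), $u(p_i)-u(p_i^\star)\ge3\alpha_0$, so
$$\Delta_i\ge3\alpha_0-(2\alpha_0-\tau)=\alpha.$$
Also $\varphi(\hat x_i)-u(p_i^\star)\le2\alpha_0$, so (A1) gives $e^{\hat x_i}\le p_i^\star+2\epsilon<p_i$. Hence $x_i-\hat x_i\ge p_i-e^{\hat x_i}\ge p_i-p_i^\star-2\epsilon$. It follows that $D\ge\alpha(p_i-p_i^\star-2\epsilon)$, which proves the claim.

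Insert (5) and the claim into (4). The terms outside the bracket of the lemma sum to at most
$$3\epsilon+6\eta+\kappa(\eta^2+4\rho^2)/\epsilon\le13\epsilon.\qquad\blacksquare$$

### A.2 A short description of the anchor

**Lemma 2 (Local form).** *Assume (A1) and (A3), and take $\epsilon$, $o$ and $\hat x$ as in Lemma 1. There are numbers $a_i\in\rho\mathbb Z\cap[0,\kappa/\epsilon]$, depending only on $(u,p^\star,\epsilon)$, with the following property. Let $\theta$ satisfy (A2), let $x\in[-L,0]^m$, and put $z=x-\hat x$. If $z_o=0$ and $\|z\|_\infty\le1/\Gamma$, then*
$$U(p^\star,\theta)-U(e^x,\theta)\le(13+6m)\epsilon+\sum_{i\ne o}a_iz_i\big[q_{\theta,i}(e^x)-q_{\theta,i}(p^\star)+5\Gamma z_i\big].$$

*Proof.* Let $s_i=\varphi'(\hat x_i)\in(0,1]$. By concavity and (A3), $(\ln\varphi')'\in[1-\gamma,1]\subseteq[-\Gamma,\Gamma]$. Since $|e^y-1|\le2|y|$ for $|y|\le1$, integrating $\varphi'$ gives
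$$|\Delta_i-s_iz_i|\le s_i\Gamma z_i^2,\qquad\text{and hence}\qquad z_i\Delta_i\le2s_iz_i^2.$$
With $\delta_i=q_{\theta,i}(e^x)-q_{\theta,i}(p^\star)\in[-1,1]$, we obtain
$$\delta_i\Delta_i+2z_i\Delta_i\le s_iz_i(\delta_i+5\Gamma z_i).$$
Substitute this into Lemma 1, and let $a_i$ be $s_i/\alpha$ rounded down to a multiple of $\rho$. Since $|z_i(\delta_i+5\Gamma z_i)|\le6$, the rounding costs at most $6m\rho\le6m\epsilon$. $\blacksquare$

### A.3 Following a schedule

A posterior mean mixes different utilities, so it need not be monotone on any scale. The next lemma therefore allows an arbitrary response map.

**Lemma 3 (Lottery for a schedule).** *Let $\sigma$ be a schedule, and let $\bar q$ assign a distribution over outcomes to each grid point of its domain. There is a distribution $\mu_\sigma$ on these points such that, for all $i\ne o$ and $y\in W_i$,*
$$\mathbb E_{x\sim\mu_\sigma}\big[(x_i-y)\big(\bar q_i(x)-g_i(x_i)\big)\big]\le4\rho^2.$$

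*Proof.* Put $f_i(x)=\bar q_i(x)-g_i(x_i)\in[-7,7]$. Define a finite Markov chain as follows. Choose $i\ne o$ uniformly. With probability $|f_i(x)|/7$, move $x_i$ by $-h\operatorname{sign}f_i(x)$, unless this would leave $W_i$. Let $\mu_\sigma$ be a stationary distribution.

A blocked move would have increased $(x_i-y)^2$. The expected one-step change of $(x_i-y)^2$ is therefore at most
$$\frac{-2hf_i(x)(x_i-y)+h^2|f_i(x)|}{7(m-1)}.$$
Under $\mu_\sigma$ the mean change is zero. Thus $\mathbb E[f_i(x)(x_i-y)]\le7h/2\le4\rho^2$. $\blacksquare$

### A.4 Combining the results

**Reduction to a prior.** Restrict the principal to contracts $e^x$ with $x\in\mathcal G^m$, so that she has finitely many deterministic policies. An *environment* is a tuple $(u,\theta_1,\dots,\theta_T,p^\star)$ satisfying (A1)–(A3), and its regret is measured against $p^\star$.

It suffices to bound the Bayesian regret for every finitely supported prior on environments. Indeed, the minimax theorem then gives, for each finite set of environments, a mixed policy that meets the bound on that set. The mixed policies meeting the bound on a given environment form a closed subset of a simplex. By compactness, one mixed policy meets it on all environments.

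Fix such a prior. The *scales* are the numbers $2^j\epsilon_0\le1$ with $j\ge0$, and there are at most $1+\log_2n$ of them. Let the random variable $X$ list the triples $(o,\hat x,a)$ of Lemma 2 at all scales. We have $\kappa/\epsilon\le\sqrt\kappa\,n\le n^2$ and $|\mathcal G|\le T^2+1$. The entropy of $X$ therefore satisfies $\mathsf H(X)=O(m\log^2T)$.

**The policy.** Let $\mathcal H$ be the history before round $t$, and let $\bar q(x)=\mathbb E[q_{\theta_t}(e^x)\mid\mathcal H]$. Take the lotteries $\mu_\sigma$ of Lemma 3, and set
$$V_\sigma=\mathbb E_{\mu_\sigma}\big[\bar q(x)^\top(r-e^x)\big],\qquad M=\max_\sigma V_\sigma.$$
Give each schedule probability
$$\frac{\epsilon_0}{N(\epsilon_0+M-V_\sigma)},$$
and add the remaining mass to a maximizer of $V_\sigma$. Call this distribution $\pi$. Draw $\sigma\sim\pi$ and $x_t\sim\mu_\sigma$, and post $e^{x_t}$. The principal's expected utility given $\mathcal H$ is
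$$\sum_\sigma\pi_\sigma V_\sigma\ge M-\epsilon_0. \tag{6}$$

**One round.** Let $q^X(x)$, $Q$ and $U^\star$ be the expectations of $q_{\theta_t}(e^x)$, $q_{\theta_t}(p^\star)$ and $U(p^\star,\theta_t)$ given $(\mathcal H,X)$. Define
$$b_\sigma=\mathbb E_{\mu_\sigma}\|q^X(x)-\bar q(x)\|_1^2.$$

**Lemma 4 (Regret and information).** *For every value of $(\mathcal H,X)$,*
$$U^\star-M\le36m\epsilon_0+\frac{72m\kappa N}{\epsilon_0}\sum_\sigma\pi_\sigma b_\sigma.$$

*Proof.* Let $G=U^\star-M\le2$. We may assume $G>36m\epsilon_0$. Choose a scale $\epsilon$ with $G/(72m)<\epsilon\le G/(36m)$. Its triple $(o,\hat x,a)$ is determined by $X$. Let $\sigma$ fit $(o,\hat x,Q)$.

For $x$ in the domain of $\sigma$ and $z=x-\hat x$, taking conditional expectations in Lemma 2 gives
$$U^\star-q^X(x)^\top(r-e^x)\le(13+6m)\epsilon+\sum_{i\ne o}a_iz_i\big[q_i^X(x)-Q_i+5\Gamma z_i\big].$$
Since $g_i(x_i)=g_i(\hat x_i)-6\Gamma z_i$, the bracket equals
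$$\big(\bar q_i(x)-g_i(x_i)\big)+\big(q_i^X(x)-\bar q_i(x)\big)+\big(g_i(\hat x_i)-Q_i\big)-\Gamma z_i.$$
We have $yz_i-\Gamma z_i^2\le y^2/4$ for every $y$. The product of the bracket and $z_i$ is therefore at most
$$z_i\big(\bar q_i(x)-g_i(x_i)\big)+\tfrac12\big(q_i^X(x)-\bar q_i(x)\big)^2+\tfrac12\rho^2.$$
Average over $\mu_\sigma$, and use Lemma 3, $0\le a_i\le\kappa/\epsilon$ and $\kappa\rho^2\le\epsilon^2$. This gives
$$U^\star-\mathbb E_{\mu_\sigma}\big[q^X(x)^\top(r-e^x)\big]\le(13+10.5m)\epsilon+\frac{\kappa b_\sigma}{2\epsilon}.$$
The expectation on the left is at most $V_\sigma+\sqrt{b_\sigma}\le V_\sigma+\epsilon/2+b_\sigma/(2\epsilon)$. Since $m\ge2$,
$$G+M-V_\sigma\le18m\epsilon+\kappa b_\sigma/\epsilon.$$
Now $G-18m\epsilon\ge G/2\ge\epsilon_0$, so $\epsilon\,(\epsilon_0+M-V_\sigma)\le\kappa b_\sigma$. By the definition of $\pi$,
$$G<72m\epsilon\le72m\kappa N\pi_\sigma b_\sigma/\epsilon_0.\qquad\blacksquare$$

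*Proof of Theorem 1.* Given $\mathcal H$, the point $x_t$ is independent of the environment. The outcome thus has law $\bar q(x_t)$ given $(\mathcal H,x_t)$, and law $q^X(x_t)$ given $(\mathcal H,x_t,X)$. By Pinsker's inequality,
$$\mathbb E\sum_\sigma\pi_\sigma b_\sigma\le2I(X;\omega_t\mid\mathcal H,x_t).$$
By the chain rule, these mutual informations sum over the rounds to at most $\mathsf H(X)$. Lemma 4 and (6) now bound the Bayesian regret by
$$(36m+1)\epsilon_0T+144\,m\kappa N\,\mathsf H(X)/\epsilon_0.$$
The theorem follows from $\kappa/\epsilon_0\le\sqrt\kappa\,n$, the estimates (2), and $\ln T\le\ell=O(\nu(1+\gamma)\log T)$. $\blacksquare$

## B Proof of Theorem 2

### B.1 Construction

We use outcomes $0,1,2$. Any further outcomes have probability zero. Set
$$r=\Big(\frac38+\frac\eta{64},\,1,\,0\Big),\quad\zeta=\frac\eta{512},\quad K=4T,\quad\delta=\frac\zeta K,\quad\tau=\frac{\eta\delta^2}8,$$
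and let $z_k=(k-1)\delta$ for $1\le k\le K$. Let $\tilde u(s)=s-\eta s^2/2$. For $z\in[0,\zeta]$, define
$$b(z)=\frac{1-\eta z}{2-\eta/4},\qquad\psi_z(p)=b(z)\tilde u(p_1)+(1-b(z))\tilde u(p_2).$$
With $b_0=b(0)$, we have $\frac12+\frac\eta{16}\le b_0\le\frac47$ and $b_0-\zeta\le b(z)\le b_0$.

Let $p^z=(0,\frac14-z,z)$ and $c(z)=\psi_z(p^z)$. At $p^z$, the derivatives of $\psi_z$ in $p_1$ and $p_2$ both equal
$$\lambda_z=\frac{\tilde u'(z)\,\tilde u'(\frac14-z)}{2-\eta/4}\in\Big(0,\frac12-\frac\eta{16}\Big].$$
The upper bound holds because the two factors in the numerator sum to $2-\eta/4$. Since $\tilde u$ is quadratic,
$$\psi_z(p)=c(z)+\lambda_z\big(p_1+p_2-\tfrac14\big)-\frac\eta2\Big[b(z)(p_1-p_1^z)^2+(1-b(z))(p_2-p_2^z)^2\Big]. \tag{7}$$

The base instance has three equally likely types. Each can *abstain* at no cost, which produces outcome $0$. Their other actions are as follows.

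- Type $A$ is risk neutral. It has one action, with distribution $(0,\frac12,\frac12)$ and cost $\frac18$.
- Type $B$ has utility $\tilde u$. For each $k\le K$ it has an action with distribution $(0,b(z_k),1-b(z_k))$ and cost $c(z_k)+\tau$.
- Type $C$ is risk neutral. It has one action, with distribution $(0,1,0)$ and cost $\frac14-\zeta$.

Instance $k$ differs only in that action $k$ of type $B$ costs $c(z_k)-\tau>0$. Let $J_k$ be the set of contracts at which $B$ takes action $k$ in instance $k$. By Lemma 7, all types behave as in the base instance outside $J_k$.

### B.2 Analysis

Let $W=r_0+\frac34b_0+\frac34-2\zeta$.

**Lemma 5 (Utility gap).** *Each instance $k\ge1$ has a contract with $3U(p)\ge W$. In the base instance, $3U(p)\le W-\eta/128$ for every $p$.*

*Proof.* In instance $k$, post $(0,\frac14-z_k-\frac\tau2,z_k)$. Type $A$ strictly prefers to abstain, and type $C$ strictly prefers to work. For type $B$, action $k$ gives utility at least $\tau/2$. Abstaining gives zero, and by (7) every other action gives negative utility. The principal earns $r_0$ from $A$, at least $\frac34$ from $C$, and at least $\frac34b(z_k)-\zeta\ge\frac34b_0-2\zeta$ from $B$.

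Now consider the base instance. An abstaining type yields at most $r_0$. If $A$ works, it is paid at least $\frac18$ in expectation, so it yields at most $\frac38<r_0$. If $B$ works, it yields at most $b_0(1-p_1)$. If $C$ works, then $p_1\ge p_0+\frac14-\zeta$. There are three cases.

*Case 1: $C$ abstains or $p_0>\frac14$.* Then $C$ yields at most $\frac12+\zeta$, and $B$ yields at most $\frac47$. Hence
$$W-3U(p)\ge\tfrac38+\tfrac34-\tfrac47-\tfrac12-3\zeta>\tfrac1{128}.$$

*Case 2: $C$ works and $B$ abstains.* Then $3U(p)\le2r_0+\frac34+\zeta$, so
$$W-3U(p)\ge\tfrac34b_0-r_0-3\zeta\ge\tfrac\eta{32}-3\zeta\ge\tfrac\eta{128}.$$

*Case 3: $C$ works, $p_0\le\frac14$, and $B$ takes action $j$.* By (7) and the optimality of $B$'s choice,
$$\lambda_{z_j}\big(p_1+p_2-\tfrac14\big)\ge\psi_{z_j}(p)-c(z_j)>\tilde u(p_0)\ge\big(1-\tfrac\eta8\big)p_0\ge2\lambda_{z_j}p_0.$$
Thus $\frac12(p_1+p_2)-\frac18>p_0$, and $A$ works as well. Consequently $3U(p)\le\frac38+\frac34b_0+\frac34+2\zeta$, and
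$$W-3U(p)\ge\tfrac\eta{64}-4\zeta=\tfrac\eta{128}.\qquad\blacksquare$$

**Lemma 6 (Small overlap).** *Every contract belongs to at most two of the sets $J_k$.*

*Proof.* Fix $p$, and let $\Psi_k=\psi_{z_k}(p)-c(z_k)$. If $p\in J_k$, then $\Psi_k\ge\Psi_j-2\tau$ for all $j$.

Suppose that $p\in J_i\cap J_k$ and $i<j<k$. Write $z_j=(1-s)z_i+sz_k$. The function $\psi_z$ is affine in $z$, and (7) gives $\psi_z(p^{z'})=c(z)-\frac\eta2(z-z')^2$. Therefore
$$c(z_j)=(1-s)\psi_{z_i}(p^{z_j})+s\,\psi_{z_k}(p^{z_j})\le(1-s)c(z_i)+s\,c(z_k)-\tfrac\eta2\delta^2.$$
It follows that $\Psi_j\ge(1-s)\Psi_i+s\Psi_k+4\tau\ge\Psi_j+2\tau$, a contradiction. $\blacksquare$

*Proof of Theorem 2.* Run the policy on the base instance. By Lemma 6, its contracts meet at most $2T$ of the $4T$ sets $J_k$. Some $J_k$ is therefore avoided throughout with probability at least $\frac12$. This event has the same probability in instance $k$, since the two instances agree outside $J_k$. On this event, Lemma 5 gives $\sup_pU(p)-U(p_t)\ge\eta/384$ in every round. That difference is always nonnegative, so $R_T\ge\eta T/768$. $\blacksquare$

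## C Proof of Theorem 3

Fix a benchmark $p^\star$, and let $q^\star=q(p^\star)$. Apply Lemma 1 with $\epsilon=\epsilon_0$. The anchor does not depend on the type, so we may average the inequality over types. Let $\sigma^\star$ fit $(o,\hat x,q^\star)$.

### C.1 The fitting schedule

Index the plays of $\sigma^\star$ by $k$. At play $k$, let $x^k$ be its point, $q^k=q(e^{x^k})$ the outcome law, $\omega_k$ the outcome, and $Y_k$ the principal's realized utility. Define $\Delta^k$ and $D_k$ as in Lemma 1, and note that $\Delta_o^k=0$.

Extend $\varphi$ by the value $1$ on $(0,\infty)$, and define the potential
$$\Phi(x)=\sum_{i\ne o}\int_{\hat x_i}^{x_i}\big(\varphi(s)-\varphi(\hat x_i)\big)\,ds,\qquad\Phi_k=\Phi(x^k).$$
Since $\varphi$ is nondecreasing, $0\le\Phi_k\le D_k$. Since $\hat x_i\in W_i$, projecting onto the windows does not increase $\Phi$. The gradient of $\Phi$ is $1$-Lipschitz and equals $\Delta^k$ at $x^k$.

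Let $G_i^k=\mathbf 1\{\omega_k=i\}-g_i(x_i^k)\in[-7,7]$ for $i\ne o$, and let $G_o^k=0$. Step 4 gives
$$\Phi_{k+1}\le\Phi_k-\frac{(G^k)^\top\Delta^k}k+\frac{25m}{k^2}.$$
Multiply by $k$ and sum over $k\le K$. Since $\sum_{k\le K}k(\Phi_k-\Phi_{k+1})\le\sum_{k\le K}\Phi_k$, we obtain
$$\sum_{k\le K}(G^k)^\top\Delta^k\le\sum_{k\le K}D_k+25m(1+\ln T). \tag{8}$$

Let $Z_k=(q^k)^\top\Delta^k-\Delta_{\omega_k}^k$. Because $g_i(x_i^k)=g_i(\hat x_i)-6(x_i^k-\hat x_i)$,
$$(q^k-q^\star)^\top\Delta^k=(G^k)^\top\Delta^k+Z_k+\sum_{i\ne o}\big(g_i(\hat x_i)-q_i^\star\big)\Delta_i^k-6D_k. \tag{9}$$
The sum over $i$ is at most $\rho\|\Delta^k\|_1\le m\rho^2/4+D_k$.

Apply Lemma 8 to $Z_k$, with $l_k=\|\Delta^k\|_\infty$ and $s=1$. Apply it also to $U(e^{x^k})-Y_k$, with $l_k=1$ and $s=\rho$. Rounds in which $\sigma^\star$ is not played contribute zero. With probability at least $1-2/T$, for all $K$,
$$\sum_{k\le K}Z_k\le\sum_{k\le K}D_k+\ln T,\qquad\sum_{k\le K}\big(U(e^{x^k})-Y_k\big)\le\frac{K\rho}2+n\ln T. \tag{10}$$
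On this event, (8)–(10) imply
$$\sum_{k\le K}\Big[(q^k-q^\star)^\top\Delta^k+2D_k\Big]\le\frac{Km\rho^2}4+26m(1+\ln T).$$
Now use Lemma 1, the bound $1/\alpha\le\kappa/\epsilon_0\le\sqrt\kappa\,n$, and the second inequality in (10). They give
$$\sum_{k\le K}Y_k\ge KV-B,\qquad\text{where }V=U(p^\star)-7m\epsilon_0. \tag{11}$$

### C.2 Combining the results

On the event (10), inequality (11) shows that the index of $\sigma^\star$ is always at least $V$. Every schedule therefore satisfies $S_\sigma\ge k_\sigma V-B$ whenever it is selected. Apply this at its last selection. Realized utilities are at least $-1$ and $V\le1$, so its final values satisfy $S_\sigma\ge k_\sigma V-B-2$.

Summing over schedules, the principal earns at least $TV-N(B+2)$. The complement of (10) adds at most $2T\cdot2/T=4$ to the regret. Since $p^\star$ was arbitrary,
$$R_T\le7m\epsilon_0T+N(B+2)+4.$$
The theorem follows from (2) and $\ln T\le\ell=O(\nu\log T)$. $\blacksquare$

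## D Proof of Theorem 4

**Construction.** Let $d=m-1$. The outcomes are $0,\dots,d$, with $r_0=0$ and $r_i=1$ for $i\ge1$. The utility $u$ has slope $2-1/\kappa$ on $[0,\frac12]$ and slope $1/\kappa$ on $[\frac12,1]$. It satisfies (A1) with $\nu=1$.

Let $n_d$ be the smallest integer with $n_d\ge4$ and $n_d^{d+2}\lfloor\sqrt\kappa\rfloor^{d-1}\ge3T$. For $i<d$, let $n_i=\lfloor\sqrt\kappa\rfloor n_d$. Set
$$h_i=\frac1{12n_i},\qquad\beta=\frac1{8d},\qquad\tau=\frac{\beta h_d^2}{2\kappa}.$$
For $1\le l\le3n_i+1$, define breakpoints
$$b_{i,l}=\tfrac14+(l-1)h_i\quad(i<d),\qquad b_{d,l}=\tfrac12+(l-1)h_d.$$
The first $d-1$ coordinates thus use a fine grid on $[\frac14,\frac12]$, where $u$ is steep. The last uses a coarse grid on $[\frac12,\frac34]$, where $u$ is flat.

Let $f_{i,0}=0$ and $f_{i,l}=\beta/(1-b_{i,l})\in[\beta,4\beta]$. For $l\ge2$,
$$\beta h_i\le f_{i,l}-f_{i,l-1}\le16\beta h_i,\qquad\frac\tau{\beta h_i}<u(b_{i,l})-u(b_{i,l-1}). \tag{12}$$
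For $i<d$, the second inequality uses $h_d^2/\kappa\le h_i^2$.

The actions are the vectors $j$ with $0\le j_i\le3n_i+1$. Action $j$ produces outcome $i\ge1$ with probability $f_{i,j_i}$. Outcome $0$ receives the remaining probability, which is at least $\frac12$. In the base instance, action $j$ costs $\sum_i\sum_{l=1}^{j_i}(f_{i,l}-f_{i,l-1})u(b_{i,l})$. With $v_i=u(p_i)-u(p_0)$, the agent's utility from $j$ is
$$u(p_0)+\sum_i\sum_{l=1}^{j_i}(f_{i,l}-f_{i,l-1})\big(v_i-u(b_{i,l})\big). \tag{13}$$
If a best response has $j_i\ge1$, then $v_i\ge u(b_{i,j_i})$, and so $p_i\ge b_{i,j_i}$. Hence $U(p)\le\beta d$ for every contract in the base instance.

For each action $k$ with $k_i\in\{2,5,\dots,3n_i-1\}$ for all $i$, let instance $k$ lower the cost of action $k$ by $\tau$. That cost remains positive. There are $K=\prod_in_i\ge4$ such instances, and $Kn_d^2\ge3T$.

**A better contract.** In instance $k$, post $p_0=0$, $p_i=b_{i,k_i}$ for $1\le i<d$, and $p_d=b_{d,k_d}-h_d/64$. By (12) and (13), the base utility of action $k$ falls short of the maximum by at most
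$$16\beta h_d\cdot\frac{h_d}{64\kappa}<\tau.$$
So $k$ is the unique best response in instance $k$. Since $f_{d,k_d}\ge2\beta$, the principal earns at least $\beta d+\beta h_d/32$.

**Locality.** Let $J_k$ be the set of contracts whose base response $j$ satisfies $\|j-k\|_\infty\le1$. These sets are disjoint.

Suppose that action $k$ is chosen in instance $k$. Changing one of its coordinates by $\pm1$ then increases (13) by at most $\tau$. By (12), $u(b_{i,k_i-1})<v_i<u(b_{i,k_i+2})$ for all $i$, so the contract belongs to $J_k$. By Lemma 7, instance $k$ agrees with the base instance outside $J_k$. Each round outside $J_k$ therefore costs at least $\beta h_d/32$.

On $J_k$, the two responses are either equal or are $j$ and $k$ with $\|j-k\|_\infty\le1$. Bounding KL divergence by $\chi^2$ divergence gives
$$\mathrm{KL}(F_j\|F_k)\le\frac{d(16\beta h_d)^2}\beta+2(16\beta dh_d)^2=40h_d^2.$$

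**Conclusion.** Let $N_k$ count the rounds with $p_t\in J_k$. For some $k$, its mean in the base instance is at most $T/K$. By Lemma 9, its mean in instance $k$ is at most
$$\frac TK+T\sqrt{\frac{20h_d^2T}K}\le\frac T2.$$
The regret in instance $k$ is thus at least $\beta h_dT/64=T/(6144\,d\,n_d)$. Finally,
$$n_d=O\big(\max\{1,\ T^{1/(m+1)}\kappa^{-(m-2)/(2m+2)}\}\big),$$
which proves the theorem. $\blacksquare$

## E Useful Results

**Lemma 7 (Changing one cost).** *Suppose that the cost of one action $k$ is strictly lowered. At any contract where the agent does not choose $k$ after the change, its choice is the same as before.*

*Proof.* The chosen action is at least as good as $k$ after the change, so it was strictly better than $k$ before. The old set of best responses is therefore the new set with $k$ removed. The tie-breaking order does not depend on costs, so it selects the same action. $\blacksquare$

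The last two statements are standard (see, e.g., [19]). The first combines Hoeffding's lemma with Ville's inequality. The second combines the chain rule for KL divergence with Pinsker's inequality.

**Lemma 8 (Concentration).** *Let $Z_k$ be martingale differences. Suppose that, given the past, $Z_k$ lies in a fixed interval of length $2l_k$. For every $s>0$, with probability at least $1-1/T$, simultaneously for all $K$,*
$$\sum_{k\le K}Z_k\le\frac s2\sum_{k\le K}l_k^2+\frac{\ln T}s.$$

**Lemma 9 (Change of measure).** *Let two stochastic instances have outcome laws $q$ and $q'$. Suppose that these agree outside a set $J$ of contracts, and that $\mathrm{KL}(q(p)\|q'(p))\le\chi$ on $J$. For any policy, the number $N_J$ of rounds with $p_t\in J$ satisfies*
$$\mathbb E'[N_J]\le\mathbb E[N_J]+T\sqrt{\chi\,\mathbb E[N_J]/2}.$$
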